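\documentclass[leqno,twoside]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{On dense $\times a,\times b$ dilates of sets of dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $a$ and $b$ be multiplicatively independent integers. We prove that a set which meets more than $\exp\big(C(\log N)^{1-c/\log(1/\delta)}\big)$ of the intervals $[k/N,(k+1)/N)$ in the unit interval becomes $\delta$-dense modulo one after multiplication by some $a^ub^v\leq N$. The effective Rudolph--Johnson theorem of Bourgain, Lindenstrauss, Michel and Venkatesh needs entropy at least of order $\log N/\log\log N$; we save a power of $\log N$. For sets of size $N^\rho$ we improve the exponent of $\log N$ in their density rate from order $\rho$ to order $1/\log(2/\rho)$.
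\end{abstract}

\section{Introduction and statement of results}

For a real number $x$, let $\{x\}=x-\floor{x}$. Given a set $X\subset[0,1)$, a positive integer $q$ and a real number $N\geq1$, we put
\[
qX=\big\{\{qx\}:x\in X\big\},\qquad |X|_N=\#\big\{\floor{Nx}:x\in X\big\}.
\]
Thus $\log|X|_N$ is the entropy of $X$ at scale $1/N$. A set of reals is \emph{$\delta$-dense} if, reduced modulo one, it meets every open arc of length $\delta$.

We fix two integers $a,b\geq2$ which are multiplicatively independent, that is, for which $\log a/\log b$ is irrational, and we write
\[
\Sigma=\{a^ub^v:u,v\geq0\},\qquad \Sigma(N)=\Sigma\cap[1,N].
\]
We study how much entropy a set needs in order to have a dense dilate by an element of $\Sigma$. Our main result is as follows.

\begin{theorem}\label{th:main}
There are constants $c,C>0$, depending only on $a$ and $b$, with the following property. If $0<\delta\leq1/2$, $N\geq3$, and $X\subset[0,1)$ satisfies
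\[
\log|X|_N>C\,(\log N)^{1-c/\log(1/\delta)},
\]
then $qX$ is $\delta$-dense for some $q\in\Sigma(N)$.
\end{theorem}

Furstenberg~\cite{Fu} proved that the $\Sigma$-orbit of every irrational number is dense modulo one. The corresponding classification of invariant measures, due to Rudolph~\cite{Ru} and Johnson~\cite{Jo}, assumes positive entropy. Bourgain, Lindenstrauss, Michel and Venkatesh~\cite{BLMV} made this classification effective. They deduced that for a set $X$ of $N^\rho$ fractions with denominator $N$, the union of the dilates $qX$, $q\in\Sigma(N)$, is $\delta$-dense with
\begin{equation}\label{eq:blmv}
\delta=\mathcal O\big((\log N)^{-\kappa\rho}\big)
\end{equation}
for a constant $\kappa>0$; see~\cite[Corollary 1.6]{BLMV}. An elementary account of their method was given by Gayfulin and Moshchevitin~\cite{GM}. The estimate~\eqref{eq:blmv} carries information only when $\rho$ is at least of order $1/\log\log N$. As far as we know, this dependence on $\rho$ has not been improved since. Theorem~\ref{th:main} improves it exponentially.

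\begin{corollary}\label{cor:rho}
There is $\kappa=\kappa(a,b)>0$ such that the following holds. Let $N\geq3$, $0<\rho\leq1$ and $|X|_N\geq N^\rho$, and assume that
\[
\delta=(\log N)^{-\kappa/\log(2/\rho)}
\]
is at most $1/2$. Then $qX$ is $\delta$-dense for some $q\in\Sigma(N)$.
\end{corollary}

Glasner~\cite{Gl} showed that every infinite set has arbitrarily dense dilates when all integer multipliers are allowed. Quantitative versions, and versions for thinner sets of multipliers, are due to Berend and Peres~\cite{BP} and to Alon and Peres~\cite{AP}. For multipliers from $\Sigma$, the estimate~\eqref{eq:blmv} covers the sets of positive dimension. Recent related results also assume positive entropy or dimension~\cite{BJ,Sch}, or invariance under one of the generators~\cite{Hoc}. The next statement needs none of these assumptions.

\begin{corollary}\label{cor:zero}
Let $X\subset[0,1)$ be an infinite set with
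\[
\limsup_{N\to\infty}\frac{\log\log|X|_N}{\log\log N}=1 .
\]
Then for every $\delta>0$ there is $q\in\Sigma$ such that $qX$ is $\delta$-dense.
\end{corollary}

For example, $X$ may consist of the numbers whose binary digits vanish outside a given set of positions, provided that $n^{1-o(1)}$ of the first $n$ positions are allowed.

We also obtain information on individual orbits. For $\theta>0$, let $\mathcal E_\theta$ be the set of those $x\in[0,1)$ for which $\{qx:q\in\Sigma(N)\}$ fails to be $(\log N)^{-\theta}$-dense for arbitrarily large $N$. When $\theta>1$ this set has Hausdorff dimension one, by results of Moshchevitin and of Badziahin and Harrap; see~\cite[Section 2]{GM} and~\cite{BH}. For small $\theta$, the rate~\eqref{eq:blmv} corresponds to a dimension bound $\mathcal O(\theta)$. The dimension is in fact exponentially small.

\begin{corollary}\label{cor:dim}
With the constants of Theorem~\ref{th:main}, the Hausdorff dimension of $\mathcal E_\theta$ is at most $Ce^{-c/\theta}$ for every $\theta>0$.
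\end{corollary}

The proof of Theorem~\ref{th:main} is an induction on scales. Suppose for simplicity that $a$ and $b$ are coprime, let $P$ and $Q$ be powers of $a$ and $b$ of size about $\sqrt N$, and assume that $X$ has no dense dilate. The integer $k=\floor{PQx}$ is determined by its residues modulo $P$ and $Q$, and
\[
(k\bmod Q)-(k\bmod P)=P\floor{Qx}-Q\floor{Px}.
\]
The two residues and the right-hand side describe $\{Px\}$, $\{Qx\}$ and $x$, each at scale $N^{-1/2}$. Hence $|X|_N$ is essentially bounded by the number of solutions of $u-v=d$ in three sets of the same kind at this coarser scale. Counting the pairs $(u,v)$ trivially shows that the entropy at most doubles when we pass from $\sqrt N$ to $N$. We gain a fixed proportion over this. A second moment argument, of the type used in~\cite{AP,BLMV,Ho}, shows that the sets in question branch only boundedly at each scale, and for such sets we prove a power saving in the number of solutions (Lemma~\ref{lemma:count}). The gains multiply over the $\log\log N$ steps of the induction.

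The saving in Lemma~\ref{lemma:count} is best possible up to a constant factor (Remark~\ref{rk:sharp}), so the factor $\log(1/\delta)$ in Theorem~\ref{th:main} cannot be removed by sharpening that lemma. Nor does the theorem improve the triply logarithmic density rate which is proved in~\cite{BLMV} for the orbit of a given Diophantine number. In particular, our results are only partial answers to the following two questions, which to our knowledge are open.
\begin{itemize}
\item Does the conclusion of Corollary~\ref{cor:zero} hold for every infinite set $X$?
\item Is there a $\theta>0$ for which $\mathcal E_\theta$ has Hausdorff dimension zero? Is this so for every $\theta<1$?
\end{itemize}

\section{Definitions and lemmas}

Constants implied by $\mathcal O$ and $\ll$ depend at most on $a$ and $b$; they never depend on $\delta$. Logarithms are natural, and $|U|$ is the cardinality of a finite set $U$.

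We need one result from transcendence theory. By the theorem of Baker and Feldman~\cite{Fe} there is $A_0=A_0(a,b)$ such that
\begin{equation}\label{eq:baker}
|u\log a-v\log b|\geq(u+v+1)^{-A_0}
\end{equation}
for all non-negative integers $u,v$ which are not both zero. It has the following well-known consequence; compare~\cite[Section 3]{GM}.

\begin{lemma}\label{lemma:gaps}
There is $A=A(a,b)$ such that for $0<\varepsilon\leq1/2$ and $\tau\geq\exp(\varepsilon^{-A})$, the interval $[\tau,(1+\varepsilon)\tau]$ contains an element of $\Sigma$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:gaps}]
Dirichlet's theorem gives non-negative integers $u,v\ll1/\varepsilon$, not both zero, for which $\xi=|u\log a-v\log b|$ is at most $\varepsilon/2$. By~\eqref{eq:baker} we have $\xi\geq\varepsilon^{\mathcal O(1)}$. By symmetry we may assume that $a^u>b^v$. Start from the largest power $b^w\leq\tau$ and multiply repeatedly by $a^ub^{-v}=e^\xi$. After at most $1+(\log b)/\xi$ steps we reach a number in $[\tau,e^\xi\tau]\subset[\tau,(1+\varepsilon)\tau]$. This number belongs to $\Sigma$ if $w\geq v(1+(\log b)/\xi)$, which holds when $A$ is large enough.
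\end{proof}

From now on $\delta\in(0,1/2]$ is fixed. We set
\[
J=\lceil4/\delta\rceil,\qquad K=2J^2,\qquad s=\lceil3\cdot10^7\log K\rceil,\qquad L=6^s,
\]
and
\[
\varepsilon=\frac{\delta}{32KL},\qquad N_0=\big\lceil\exp(\varepsilon^{-A})\big\rceil,\qquad E=8KN_0 .
\]
Since $\log(1/\varepsilon)\ll s$, these parameters satisfy
\begin{equation}\label{eq:sizes}
s\ll\log(1/\delta),\qquad\log\log E\ll s .
\end{equation}

A set $X\subset[0,1)$ is called \emph{$N$-exceptional} if none of the sets $qX$, $q\in\Sigma(N)$, is $\delta$-dense. In this case every subset of $X$ is $N'$-exceptional for $1\leq N'\leq N$, and $qX$ is $(N/q)$-exceptional for $q\in\Sigma(N)$.

A finite set of integers is called \emph{thin} if it has no $K$-element subset in which the largest distance between two distinct elements is at most $L$ times the smallest.

\begin{lemma}\label{lemma:thin}
If $N\geq1$ and $Y$ is $N$-exceptional, then $\{\floor{Ny}:y\in Y\}$ is a union of at most $E$ thin sets.
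\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:thin}]
Cut $[0,N)$ into $N_0$ intervals of equal length. Partition the given set according to these intervals and to the residue modulo $8K$. This produces at most $E$ parts. Suppose that one of them is not thin. It then contains distinct integers $k_1,\dots,k_K$ whose smallest distance is $d$, say, and whose largest distance is at most $Ld$. By construction $8K\leq d\leq N/N_0$.

Choose $y_i\in Y$ with $\floor{Ny_i}=k_i$, and put $\ell=d/(2N)$ and $T=K/\ell$. Then
\[
\ell\leq|y_i-y_j|\leq4L\ell\quad(i\neq j),\qquad N_0\leq T\leq N/4 .
\]
Let $\tau\in[T,2T]$ and $\omega\in[0,1)$ be independent and uniformly distributed. Let $I$ be one of the $J$ intervals $[r/J,(r+1)/J)$, and let $Z$ be the number of indices $i$ with $\{\tau y_i+\omega\}\in I$. Then $\EE Z=K/J$.

For given $\tau$, two distinct indices $i,j$ are both counted with probability $h(\tau(y_i-y_j))$, where $h(z)$ is the measure of $I\cap(I+z)$ modulo one. The function $h$ is non-negative, has period one, and has mean $J^{-2}$. Its argument is uniformly distributed on an interval of length at least $T\ell=K$, so its expectation is at most $(1+1/K)J^{-2}$. Therefore
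\[
\EE Z^2\leq\frac KJ+K(K-1)\Big(1+\frac1K\Big)\frac1{J^2}\leq\frac KJ+\frac{K^2}{J^2},
\]
and Chebyshev's inequality gives $\PP(Z=0)\leq J/K=1/(2J)$. Hence for some $\tau$ and $\omega$ all $J$ intervals are hit. Since $2/J\leq\delta/2$, every translate of $\{\tau y_1,\dots,\tau y_K\}$ is then $(\delta/2)$-dense.

By Lemma~\ref{lemma:gaps} there is $q\in\Sigma$ with $\tau\leq q\leq(1+\varepsilon)\tau\leq N$. We have
\[
qy_i=\tau y_i+(q-\tau)y_1+(q-\tau)(y_i-y_1),
\]
and the last term is at most $2\varepsilon T\cdot4L\ell=\delta/4$ in absolute value. Thus $qY$ is $\delta$-dense, contrary to the assumption.
\end{proof}

The next lemma is the source of our gain. We postpone its proof to Section~\ref{sec:count}.

\begin{lemma}\label{lemma:count}
Let $U,V,D$ be finite sets of integers, and assume that $U$ and $V$ are thin. Then
\[
\#\{(u,v)\in U\times V:u-v\in D\}\leq\big(|U|\,|V|\,|D|\big)^{2/3-1/s}.
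\]
\end{lemma}

With the exponent $2/3$ this bound is trivial. A saving of order $1/\log K$ for the additive energy of subsets of the cube $\{0,\dots,K-1\}^n$ was proved by Shao~\cite{Sh}, using the tensorization method of~\cite{KT,DGIM}. For Ahlfors regular sets of reals, energy savings are due to Dyatlov and Zahl~\cite{DZ} and to Cladek and Tao~\cite{CT}. Our proof also uses tensorization. The sets here have no product structure, and they may spread over many more than $\log|U|$ scales, so we cannot afford to lose a constant factor at each scale.

\begin{remark}\label{rk:sharp}
Let $U=V=D$ be the set of integers with $n$ digits from $\{0,\dots,K-2\}$ in a base which is very large compared with $K$ and $L$. This set is thin, and the equation $u-v=d$ has at least $2^{-n}|U|^2$ solutions. Hence the saving in Lemma~\ref{lemma:count} cannot exceed $\mathcal O(1/\log K)$.
\end{remark}

The proof of Lemma~\ref{lemma:count} requires two auxiliary results. We write $H$ for Shannon entropy and $I(\cdot\,;\cdot)$ for mutual information. A subset of $\mathbb R^3$ is an \emph{antichain} if the difference of any two distinct elements has both a positive and a negative coordinate.

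\begin{lemma}\label{lemma:antichain}
Let $m\geq8$, and let $W=(W_1,W_2,W_3)$ be a random vector with values in an antichain of at most $m$ elements. Then
\[
\Big(3+\frac{10^{-6}}{\log m}\Big)H(W)\leq2\big(H(W_1)+H(W_2)+H(W_3)\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:antichain}]
Any two coordinates of $W$ determine the third, so
\[
2\sum_{i=1}^3H(W_i)-3H(W)=\sum_{i<j}I(W_i;W_j).
\]
It therefore suffices to find a pair $i<j$ with $I(W_i;W_j)\geq10^{-6}H(W)/\log m$. Let $w$ be a most likely value of $W$, and put $p=\PP(W\neq w)$. We may assume that $p>0$.

Suppose first that $p>1/81$. We use Kendall's rank correlation. Let $W'$ be an independent copy of $W$, and let $e_i\in\{-1,0,1\}$ be the sign of $W_i-W_i'$. If $W\neq W'$, then one of these signs is $1$ and another is $-1$, whence
\[
e_1e_2+e_1e_3+e_2e_3=-1 .
\]
If $W=W'$ this sum vanishes. Since $\PP(W\neq W')\geq p$, some pair satisfies $|\EE\,e_ie_j|\geq p/3$. This expectation would be zero if the four variables $W_i,W_j,W_i',W_j'$ were independent. The relative entropy of their joint law with respect to the product of their marginals is $2I(W_i;W_j)$. By Pinsker's inequality, the $\ell^1$ distance between these two laws is at most $2\sqrt{I(W_i;W_j)}$. Thus $I(W_i;W_j)\geq p^2/36\geq10^{-6}$, which is enough because $H(W)\leq\log m$.

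Suppose now that $p\leq1/81$. When $W\neq w$, at least two of the events $W_i\neq w_i$ occur. So for some pair we have
\[
x:=\PP(W_i\neq w_i,\ W_j\neq w_j)\geq p/3,\qquad y:=\PP(W_i\neq w_i)\,\PP(W_j\neq w_j)\leq p^2 .
\]
The data processing inequality and the bound $(1-x)\log(1-x)\geq-x$ give
\[
I(W_i;W_j)\geq x\log\frac xy+(1-x)\log\frac{1-x}{1-y}\geq x\log\frac{x}{ey}\geq\frac p3\log\frac1{3ep}\geq\frac p6\log\frac1p .
\]
On the other hand, as $\log(1/p)\geq4$ and $\log m\geq2$,
\[
H(W)\leq p\log\frac1p+p+p\log m\leq\Big(p\log\frac1p\Big)\log m .
\]
Hence $I(W_i;W_j)\geq H(W)/(6\log m)$ in this case.
\end{proof}

The second auxiliary result removes all distances from a periodic family of scales. Its proof is the random partition argument of Calinescu, Karloff and Rabani~\cite{CKR}, as used in metric Ramsey theory by Mendel and Naor~\cite{MN} and by Naor and Tao~\cite{NT}.

\begin{lemma}\label{lemma:fragment}
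Let $U_1,U_2,U_3$ be non-empty finite sets of integers, and let $S\subset U_1\times U_2\times U_3$. Then there are an integer $r$ and a set $S'\subset S$ with
\[
|S'|\geq|S|\,\big(|U_1|\,|U_2|\,|U_3|\big)^{-1/s}
\]
such that for all $w,w'\in S'$, all $i\in\{1,2,3\}$ and all integers $t\equiv r\pmod s$,
\begin{equation}\label{eq:dichotomy}
|w_i-w_i'|\leq2\cdot6^t\qquad\text{or}\qquad|w_i-w_i'|>5\cdot6^t .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:fragment}]
For $x\in U_i$ and $t\in\mathbb Z$ put $B_i(x,t)=\{y\in U_i:|x-y|\leq6^t\}$. For each pair $(i,t)$, independently, choose a uniformly random ordering of $U_i$. Call $x$ \emph{good for $(i,t)$} if the first element of $B_i(x,t+1)$ in this ordering lies in $B_i(x,t)$. This has probability $|B_i(x,t)|/|B_i(x,t+1)|$. The ratio equals one for all but finitely many $t$, and its product over all $t$ is $1/|U_i|$.

Let $x$ and $y$ be good for $(i,t)$, with first elements $x^*$ and $y^*$. If $x^*=y^*$, then $|x-y|\leq2\cdot6^t$. Otherwise we may assume that $x^*$ precedes $y^*$. Then $x^*\notin B_i(y,t+1)$, so $|x-y|>6^{t+1}-6^t=5\cdot6^t$.

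For $0\leq r<s$, let $S_r$ consist of those $w\in S$ for which $w_i$ is good for $(i,t)$ for all $i$ and all $t\equiv r\pmod s$. Then $S_r$ satisfies~\eqref{eq:dichotomy}. For every $w\in S$, the inequality of arithmetic and geometric means gives
\[
\frac1s\sum_{r=0}^{s-1}\PP(w\in S_r)\geq\Big(\prod_{r=0}^{s-1}\PP(w\in S_r)\Big)^{1/s}=\big(|U_1|\,|U_2|\,|U_3|\big)^{-1/s}.
\]
Summing over $w$, we see that for some $r$ and some choice of the orderings the set $S_r$ has the required size.
\end{proof}

\section{Proof of Lemma~\ref{lemma:count}}\label{sec:count}

Put $U_1=U$, $U_2=-V$ and $U_3=-D$, and let $S$ be the set of those $w\in U_1\times U_2\times U_3$ for which $w_1+w_2+w_3=0$. We have to bound $|S|$, and we may assume that $S$ is non-empty. Take $r$ and $S'$ from Lemma~\ref{lemma:fragment}. In this section $t$ ranges over the integers congruent to $r$ modulo $s$.

By~\eqref{eq:dichotomy}, the relation $|x-y|\leq2\cdot6^t$ is an equivalence relation on the set of $i$-th coordinates of the elements of $S'$. Its classes refine those for $t+s$. Let $\pi_{i,t}(x)$ be the least element of the class of $x$. Different classes are more than $5\cdot6^t$ apart, so
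\begin{equation}\label{eq:order}
\pi_{i,t}(x)>\pi_{i,t}(y)\quad\text{implies}\quad x-y>5\cdot6^t .
\end{equation}
For $w\in S'$ write $\pi_t(w)=(\pi_{1,t}(w_1),\pi_{2,t}(w_2),\pi_{3,t}(w_3))$. These vectors have two properties.

First, $\pi_t(S')$ is an antichain. Otherwise there are $w,w'\in S'$ such that $\pi_t(w)-\pi_t(w')$ is non-zero and has no negative coordinate. By~\eqref{eq:order}, one coordinate of $w-w'$ then exceeds $5\cdot6^t$, while the other two are at least $-2\cdot6^t$. This is impossible, because the three coordinates sum to zero.

Second, if the value of $\pi_{t+s}(w)$ is fixed, then $\pi_t(w)$ takes at most $K^2$ values. Indeed, the possible values of $\pi_{1,t}(w_1)$ are elements of $U$ whose mutual distances lie between $5\cdot6^t$ and $2L\cdot6^t$. As $U$ is thin, there are fewer than $K$ of them. The same applies to the second coordinate, and by the first property these two coordinates determine the third.

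Now let $W$ be uniformly distributed on $S'$, and put $W^{(t)}=\pi_t(W)$. We apply Lemma~\ref{lemma:antichain}, with $m=K^2$, to the conditional law of $W^{(t)}$ given each value of $W^{(t+s)}$, and then average. With $\eta=10^{-6}/(2\log K)$ this yields
\[
(3+\eta)H\big(W^{(t)}\mid W^{(t+s)}\big)\leq2\sum_{i=1}^3H\big(W_i^{(t)}\mid W^{(t+s)}\big)\leq2\sum_{i=1}^3H\big(W_i^{(t)}\mid W_i^{(t+s)}\big).
\]
The variable $W_i^{(t+s)}$ is a function of $W_i^{(t)}$. Moreover, $W^{(t)}=W$ for negative $t$, and $W^{(t)}$ is constant for large $t$. Both sides therefore telescope when we sum over $t$, and we obtain
\[
(3+\eta)\log|S'|\leq2\sum_{i=1}^3H(W_i)\leq2\log\big(|U|\,|V|\,|D|\big).
\]
By the choice of $s$ we have $15/s\leq\eta\leq1$, so
\[
\frac2{3+\eta}\leq\frac23-\frac\eta6\leq\frac23-\frac2s .
\]
Since $|S|\leq|S'|\,(|U|\,|V|\,|D|)^{1/s}$, the assertion follows. \qed

\section{Proof of Theorem~\ref{th:main}}

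For real $t\geq0$, let $f(t)$ be the largest value of $\log|X|_N$, where $1\leq N\leq e^t$ and $X$ is a non-empty $N$-exceptional set. We must show that
\begin{equation}\label{eq:goal}
f(t)\leq Ct^{1-c/\log(1/\delta)}\qquad\text{for }t\geq1 .
\end{equation}
The function $f$ is non-decreasing, and $f(0)=0$. If $e^t\leq N\leq e^{t+h}$, then an $N$-exceptional set is $e^t$-exceptional, and an interval of length $e^{-t}$ meets at most $e^h+2$ of the intervals $[k/N,(k+1)/N)$. Hence
\begin{equation}\label{eq:regular}
f(t+h)\leq f(t)+h+2\qquad(t,h\geq0),
\end{equation}
and in particular $f(t)\leq t+2$.

Let $\nu_p$ denote the $p$-adic valuation, and set
\[
\sigma=\sum_{p\text{ prime}}\min\Big(\frac{\nu_p(a)\log p}{\log a},\ \frac{\nu_p(b)\log p}{\log b}\Big),\qquad\alpha=\frac\sigma{2-\sigma},\qquad\beta=\frac{1-\sigma}{2-\sigma}.
\]
The two expressions in the minimum are the entries of two probability vectors. These vectors are distinct, since $\log a/\log b$ is irrational. Thus $0\leq\sigma<1$, $0<\beta\leq1/2$ and $\alpha+2\beta=1$. For coprime $a$ and $b$ we have $\alpha=0$ and $\beta=1/2$. We claim that for all $t\geq0$,
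\begin{equation}\label{eq:recursion}
f(t)\leq f(\alpha t)+\Big(2-\frac3s\Big)f(\beta t)+t_0,
\end{equation}
where $t_0=2\log E+\mathcal O(1)$ does not depend on $t$. We may take $t_0\geq2$.

Let $1\leq N\leq e^t$, and let $X$ be non-empty and $N$-exceptional. For $R\geq1$, let $P$ and $Q$ be the largest powers of $a$ and $b$, respectively, which do not exceed $R$, and put
\[
g=\gcd(P,Q),\qquad P'=P/g,\qquad Q'=Q/g,\qquad\Lambda=gP'Q'=PQ'=QP' .
\]
Up to errors $\mathcal O(1)$, the logarithms of $g$, $P'$, $Q'$ and $\Lambda$ are $\log R$ times $\sigma$, $1-\sigma$, $1-\sigma$ and $2-\sigma$. We can therefore choose $R$ such that $\Lambda\leq N\ll\Lambda$, taking $R=1$ if $N$ is bounded. Then $|X|_N\ll|X|_\Lambda$, and
\begin{equation}\label{eq:logs}
\log g\leq\alpha t+\mathcal O(1),\qquad\log\max(P',Q')\leq\beta t+\mathcal O(1).
\end{equation}
We abbreviate $F=\exp f\big(\log(ab\max(P',Q'))\big)$.

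Split $X$ into the sets $X_i=X\cap[i/g,(i+1)/g)$. At most $\exp f(\log g)$ of them are non-empty. Fix one of these, and for $x\in X_i$ define
\begin{align*}
u(x)&=\floor{\Lambda x}-Q'\floor{Px}=\floor{Q'\{Px\}},\\
v(x)&=\floor{\Lambda x}-P'\floor{Qx}=\floor{P'\{Qx\}},\\
d(x)&=u(x)-v(x)=P'\floor{Qx}-Q'\floor{Px}.
\end{align*}
Let $U$, $V$ and $D$ be the sets of values of these three functions on $X_i$. The integer $\floor{\Lambda x}$ lies in $[iP'Q',(i+1)P'Q')$, and its residues modulo the coprime numbers $Q'$ and $P'$ are $u(x)$ and $v(x)$. By the Chinese remainder theorem,
\begin{equation}\label{eq:crt}
|X_i|_\Lambda\leq\#\{(u,v)\in U\times V:u-v\in D\}.
\end{equation}

Since $PQ'=QP'\leq N$, the set $PX_i$ is $Q'$-exceptional and the set $QX_i$ is $P'$-exceptional. Hence $|U|\leq F$ and $|V|\leq F$. By Lemma~\ref{lemma:thin}, each of $U$ and $V$ is a union of at most $E$ thin sets.

Next we bound $|D|$. Both $\floor{Px}$ and $\floor{Qx}$ are non-decreasing in $x$, so the pair formed by them takes at most $|X_i|_P+|X_i|_Q$ values on $X_i$. Let $q$ be the largest power of $a$ which does not exceed $g$. Then $M=P/q$ is an integer with $P'\leq M<aP'$, and
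\[
\floor{M\{qx\}}\equiv\floor{Px}\pmod M .
\]
For $x\in X_i$ the values of $\floor{Px}$ lie among $P'$ consecutive integers, so they are determined by their residues modulo $M$. Thus $|X_i|_P=|qX_i|_M$. As $qX_i$ is $M$-exceptional, this is at most $F$. Using powers of $b$ we get $|X_i|_Q\leq F$ in the same way. Consequently $|D|\leq2F$.

We now apply Lemma~\ref{lemma:count} to each pair of thin parts of $U$ and $V$. By~\eqref{eq:crt},
\[
|X_i|_\Lambda\leq E^2(2F^3)^{2/3-1/s}\leq2E^2F^{2-3/s}.
\]
Summation over $i$ gives
\[
\log|X|_N\leq f(\log g)+\Big(2-\frac3s\Big)\log F+2\log E+\mathcal O(1).
\]
By~\eqref{eq:regular} and~\eqref{eq:logs} we have $f(\log g)\leq f(\alpha t)+\mathcal O(1)$ and $\log F\leq f(\beta t)+\mathcal O(1)$. This establishes~\eqref{eq:recursion}.

It remains to iterate. Let $\beta_0=\beta$ if $\alpha=0$, and $\beta_0=\min(\alpha,\beta)$ otherwise, so that $0<\beta_0\leq1/2$. For $j\geq0$ put
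\[
t_j=t_0\beta_0^{-j},\qquad\varphi_j=\sup_{t\geq t_j}\frac{f(t)}t,\qquad\lambda=1-\frac{3\beta}s .
\]
Then $\varphi_0\leq2$ and $\lambda\geq3/4$. If $t\geq t_{j+1}$, then $\beta t\geq t_j$, and either $\alpha t\geq t_j$ or $\alpha=0$. Since $\alpha+(2-3/s)\beta=\lambda$, it follows from~\eqref{eq:recursion} that $\varphi_{j+1}\leq\lambda\varphi_j+2^{-j-1}$. Hence
\[
\varphi_j\leq\lambda^j\Big(2+\sum_{i\geq1}(2\lambda)^{-i}\Big)\leq4\lambda^j .
\]
Put $c_1=3\beta/\log(1/\beta_0)$. For $t_j\leq t<t_{j+1}$ we obtain
\[
f(t)\leq6t\lambda^{j+1}\leq6t\exp\big(-3\beta(j+1)/s\big)\leq6t\,(t_0/t)^{c_1/s}.
\]
The resulting bound also holds for $1\leq t\leq t_0$, where $f(t)\leq3t$. By~\eqref{eq:sizes} we have $t_0^{1/s}\ll1$ and $s\ll\log(1/\delta)$. This gives~\eqref{eq:goal} and completes the proof. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:rho}]
Choose $\kappa\leq c$ so small that $C2^{-c/\kappa}<1$. For the given value of $\delta$,
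\[
C(\log N)^{-c/\log(1/\delta)}=C(\rho/2)^{c/\kappa}<\rho ,
\]
so the hypothesis of Theorem~\ref{th:main} is satisfied.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
For fixed $\delta\leq1/2$, the exponent $1-c/\log(1/\delta)$ is smaller than one. Hence the hypothesis of Theorem~\ref{th:main} holds for some $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
For $n\geq2$ put $J_n=\lceil2(n+1)^\theta\rceil$. For $0\leq r<J_n$, let $X_{n,r}$ be the set of those $x\in[0,1)$ for which $\{qx\}\notin(r/J_n,(r+1)/J_n)$ for all $q\in\Sigma(e^n)$. If $e^n\leq N<e^{n+1}$, then every open arc of length $(\log N)^{-\theta}$ contains one of these $J_n$ intervals. So each point of $\mathcal E_\theta$ lies in $\bigcup_rX_{n,r}$ for infinitely many $n$.

By Theorem~\ref{th:main} with $\delta=1/J_n$, this union is covered by at most
\[
J_n\exp\big(Cn^{1-c/\log J_n}\big)=\exp\big((Ce^{-c/\theta}+o(1))\,n\big)
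\]
intervals of length $e^{-n}$. For every $\gamma>Ce^{-c/\theta}$, the $\gamma$-th powers of the lengths of all these intervals have a finite sum. Hence $\mathcal E_\theta$ has $\gamma$-dimensional Hausdorff measure zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} N. Alon and Y. Peres. Uniform dilations. \emph{Geom. Funct. Anal.} 2 (1992), 1--28.

\bibitem{BH} D. Badziahin and S. Harrap. Cantor-winning sets and their applications. \emph{Adv. Math.} 318 (2017), 627--677.

\bibitem{BP} D. Berend and Y. Peres. Asymptotically dense dilations of sets on the circle. \emph{J. London Math. Soc. (2)} 47 (1993), 1--17.

\bibitem{BLMV} J. Bourgain, E. Lindenstrauss, P. Michel and A. Venkatesh. Some effective results for $\times a\times b$. \emph{Ergodic Theory Dynam. Systems} 29 (2009), 1705--1722.

\bibitem{BJ} P. Burton and K. Juschenko. Rudolph--Johnson without dynamics: endomorphic rigidity on the circle. arXiv:2610.07317.

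\bibitem{CKR} G. Calinescu, H. Karloff and Y. Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.} 34 (2004/05), 358--372.

\bibitem{CT} L. Cladek and T. Tao. Additive energy of regular measures in one and higher dimensions, and the fractal uncertainty principle. arXiv:2012.02747.

\bibitem{DGIM} J. de Dios Pont, R. Greenfeld, P. Ivanisvili and J. Madrid. Additive energies on discrete cubes. \emph{Discrete Anal.} (2023).

\bibitem{DZ} S. Dyatlov and J. Zahl. Spectral gaps, additive energy, and a fractal uncertainty principle. \emph{Geom. Funct. Anal.} 26 (2016), 1011--1094.

\bibitem{Fe} N. I. Feldman. Improved estimate for a linear form of the logarithms of algebraic numbers. \emph{Mat. Sb.} 77 (1968), 423--436.

\bibitem{Fu} H. Furstenberg. Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation. \emph{Math. Systems Theory} 1 (1967), 1--49.

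\bibitem{GM} D. Gayfulin and N. Moshchevitin. On Furstenberg's Diophantine result. arXiv:2301.08212.

\bibitem{Gl} S. Glasner. Almost periodic sets and measures on the torus. \emph{Israel J. Math.} 32 (1979), 161--172.

\bibitem{Hoc} M. Hochman. Dense times-$b$ orbits from times-$a$ invariant sets and measures, in zero entropy. arXiv:2609.21481.

\bibitem{Ho} B. Host. Nombres normaux, entropie, translations. \emph{Israel J. Math.} 91 (1995), 419--428.

\bibitem{Jo} A. S. A. Johnson. Measures on the circle invariant under multiplication by a nonlacunary subsemigroup of the integers. \emph{Israel J. Math.} 77 (1992), 211--240.

\bibitem{KT} D. Kane and T. Tao. A bound on partitioning clusters. \emph{Electron. J. Combin.} 24 (2017), Paper 2.31.

\bibitem{MN} M. Mendel and A. Naor. Ramsey partitions and proximity data structures. \emph{J. Eur. Math. Soc.} 9 (2007), 253--275.

\bibitem{NT} A. Naor and T. Tao. Scale-oblivious metric fragmentation and the nonlinear Dvoretzky theorem. \emph{Israel J. Math.} 192 (2012), 489--504.

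\bibitem{Ru} D. J. Rudolph. $\times2$ and $\times3$ invariant measures and entropy. \emph{Ergodic Theory Dynam. Systems} 10 (1990), 395--406.

\bibitem{Sch} S. Schmieding. Invariant random compacts for $\times p,\times q$ on the circle. arXiv:2611.16008.

\bibitem{Sh} X. Shao. Additive energies of subsets of discrete cubes. arXiv:2407.06944.

\end{thebibliography}

\end{document}
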